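\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{center}
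{\LARGE\bf Divisors and fibrations on $SL(n,\HH)$-manifolds\\[2mm]
without an HKT metric}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.}
Let $M$ be a compact hypercomplex manifold with Obata holonomy
in $SL(n,\HH)$. We express its volume as a period of a holomorphic
form, and use this in place of the calibrations which come from an
HKT metric. We prove that, for a generic induced complex structure
$L$, the manifold $(M,L)$ has no holomorphic submersion onto a
projective manifold of positive dimension. Any divisor of $(M,L)$
extends to a family over the whole twistor sphere, and this family
must degenerate. For nodal degenerations, the volume of $M$ is an
explicit sum over the nodes. We also prove that an invariant
$SL(n,\HH)$-structure on a compact quotient of a Lie group exists
only if the group is solvable.
\end{quote}

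\tableofcontents

\section{Introduction}

\subsection{Hypercomplex manifolds and their twistor spaces}

\begin{definition}
A {\bf hypercomplex structure} on a manifold $M$ of real dimension
$4n$ consists of integrable complex structures $I,J,K$ with
$IJ=-JI=K$. The operators $L=aI+bJ+cK$, where $a^2+b^2+c^2=1$, are
the {\bf induced complex structures}.
\end{definition}

All manifolds in this paper are connected. The induced complex
structures are integrable and form a sphere $\C P^1$. The manifolds
$(M,L)$ are the fibres of a holomorphic submersion
$\pi\colon\Tw\to\C P^1$, where $\Tw=M\times\C P^1$ is the
{\bf twistor space} (\cite{Ka}). We write $p\colon\Tw\to M$ for the
other projection. Its fibres, the {\bf twistor lines}, are rational
curves with normal bundle $\mathcal O(1)^{2n}$. A property holds for
{\bf generic} $L$ if it holds outside a countable subset of $\C P^1$.

There is exactly one torsion-free connection $\nabla$ for which
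$I,J,K$ are parallel, the {\bf Obata connection}.

\begin{definition}
We say that $M$ is an {\bf $SL(n,\HH)$-manifold} if the holonomy of
$\nabla$ lies in $SL(n,\HH)$. Equivalently, $(M,I)$ carries a non-zero
parallel $(2n,0)$-form $\Phi$. We normalize its phase by
$J^*\Phi=\bar\Phi$, and put $\Vol(M)=\int_M\Phi\wedge\bar\Phi$.
This number is positive.
\end{definition}

A Riemannian metric $g$ is {\bf quaternionic Hermitian} if $I,J,K$ are
orthogonal. We then write $\omega_L=g(L\cdot,\cdot)$. Such a metric is
{\bf HKT} if the $(2,0)$-form $\omega_J+\sqrt{-1}\,\omega_K$ on $(M,I)$
is $\partial$-closed.

\begin{example}
Hyperk\"ahler manifolds and hypercomplex nilmanifolds are
$SL(n,\HH)$-manifolds. A hypercomplex nilmanifold has an HKT metric
only when its hypercomplex structure is abelian (\cite{BDV}).
\end{example}

\begin{example}\label{hopf}
For the Hopf manifold $M=(\HH^n\setminus0)/(x\sim2x)$, each $(M,L)$ is
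an elliptic bundle over $\C P^{2n-1}$. The preimages of a coordinate
hyperplane form a divisor in $\Tw$ which is smooth over $\C P^1$.
Joyce's homogeneous manifolds (\cite{J}) fibre in a similar way over
flag manifolds. None of these is an $SL(n,\HH)$-manifold.
\end{example}

\subsection{Divisors and fibrations}

On a hyperk\"ahler manifold, a compact subvariety of a generic
$(M,L)$ is analytic for all induced complex structures, that is,
trianalytic (\cite{V}). In particular, there are no compact divisors.
Soldatenkov and Verbitsky \cite{SV} extended this, in codimensions
one and two, to $SL(n,\HH)$-manifolds with an HKT metric. They asked
whether the metric is needed.

Abasheva and Verbitsky conjectured, as a part of
\cite[Conjecture 1.6]{AV}, that a generic $(M,L)$ has algebraic
dimension zero for every compact $SL(n,\HH)$-manifold. They proved
this for nilmanifolds. Pipitone Federico \cite{PF} excluded divisors
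and curves when one twistor fibre is K\"ahler, and Gorginyan \cite{Go}
showed that the twistor space of a compact hypercomplex manifold is
never Moishezon.

The next theorem shows that the holonomy condition alone rules out
both phenomena of Example~\ref{hopf}.

\begin{definition}
A prime divisor $\cD\subset\Tw$ is {\bf horizontal} if
$\pi(\cD)=\C P^1$. Its {\bf degree} is its intersection number with a
twistor line. It is {\bf tangent to a fibre} if, at some point, the
tangent space of a fibre of $\pi$ is a limit of tangent spaces at
smooth points of $\cD$.
\end{definition}

If $\cD$ is smooth over $\C P^1$, or if the pair $(\Tw,\cD)$ is locally
trivial over $\C P^1$, then $\cD$ is not tangent to a fibre. Indeed, near
each point there is then a vector field tangent to $\cD$ and transverse
to the fibres.

\begin{theorem}\label{main}
Let $M$ be a compact $SL(n,\HH)$-manifold.
\begin{description}
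\item[(i)] For generic $L$, there is no holomorphic submersion from
$(M,L)$ onto a projective manifold of positive dimension.
\item[(ii)] For generic $L$, every prime divisor of $(M,L)$ is contained
in a horizontal divisor of $\Tw$.
\item[(iii)] Every horizontal divisor is tangent to a fibre.
\item[(iv)] Let $\cD$ be a smooth horizontal divisor such that all
critical points of $\pi|_\cD$ are non-degenerate. Near each critical
point $q$, write $\cD$ as a graph $\zeta=\phi_q(z)$ in adapted
coordinates (Definition~\ref{adapted}). Then
\begin{equation}\label{residue}
\deg\cD\cdot\Vol(M)=\frac{(2\pi)^{2n}}{(2n+1)!}
\sum_q\det\left(\frac{\partial^2\phi_q}
{\partial z_i\,\partial z_j}(q)\right)^{-1}.
\end{equation}
\end{description}
\end{theorem}

\begin{proof}
Part (ii) is Proposition~\ref{extension}. Parts (iii) and (iv) are
proved in Subsection~\ref{tangency}, and part (i) in
Subsection~\ref{fibrations}.
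\end{proof}

This falls short of a complete answer to the question of \cite{SV}
and to the conjecture of \cite{AV}. We do not exclude families of
divisors which degenerate, or fibrations with singular fibres, and we
prove nothing about subvarieties of codimension two.

The same method applies to homogeneous structures. A homogeneous
hyperk\"ahler manifold is flat (\cite{AK}). Nilmanifolds show that
$SL(n,\HH)$-structures are less rigid, but the semisimple part of the
group still plays no role.

\begin{theorem}\label{homogeneous}
Let $G$ be a connected Lie group and $H\subset G$ a compact connected
subgroup. Let $\Gamma\subset G$ be a discrete cocompact subgroup acting
freely on $G/H$. Suppose that a $G$-invariant hypercomplex structure
makes $\Gamma\backslash G/H$ an $SL(n,\HH)$-manifold. Then the solvable
radical of $G$ is transitive on $G/H$. In particular, if $H$ is trivial,
then $G$ is solvable.
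\end{theorem}

\begin{proof}
See Subsection~\ref{homsection}.
\end{proof}

Both theorems rest on a formula for $\Vol(M)$, which is proved in
Section~\ref{periodsection}. On a single fibre of $\pi$, it says that the
top power of the Kodaira--Spencer class of the twistor family (the
Yukawa coupling) is the volume. The model for this is the work of
Goldman and Hirsch \cite{GH}, in which the parallel volume of an affine
manifold is the top power of its radiance obstruction. The localization
which gives \eqref{residue} follows the pattern of Bott \cite{Bo}.

\section{The twistor geometry of $SL(n,\HH)$-manifolds}
\label{periodsection}

From now on $M$ is compact, and $N=2n$ is its complex dimension.

\subsection{Adapted coordinates}

We extend $J$ complex linearly, so that it exchanges $T^{0,1}_IM$ and
$T^{1,0}_IM$. There is an affine coordinate $\zeta$ on
$\C P^1\setminus\{-I\}$ such that the corresponding complex structure
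$L_\zeta$ satisfies
\[
T^{0,1}_{L_\zeta}M=\{Y+\zeta JY\;:\;Y\in T^{0,1}_IM\}.
\]
These vectors and $\partial/\partial\bar\zeta$ span $T^{0,1}\Tw$. After
rotating the triple $I,J,K$, any given induced complex structure can be
placed at $\zeta=0$.

For the rest of this section, $M$ is an $SL(n,\HH)$-manifold. Let
$P_\zeta\colon T_\C M\to T^{1,0}_IM$ be the identity on $T^{1,0}_IM$ and
$-\zeta J$ on $T^{0,1}_IM$. Its kernel is $T^{0,1}_{L_\zeta}M$, so
$\Phi_\zeta=P_\zeta^*\Phi$ is a nowhere vanishing $(N,0)$-form on
$(M,L_\zeta)$. It is parallel, hence closed. As a function of $\zeta$, it
is a polynomial of degree $N$ with leading coefficient $\bar\Phi$.

It follows that $d\zeta\wedge\Phi_\zeta$ is a closed $(N+1,0)$-form, and
therefore a holomorphic volume form, on $\Tw\setminus\pi^{-1}(-I)$. On
$\Tw\setminus\pi^{-1}(I)$ the same holds for $d\zeta'\wedge\Phi'_{\zeta'}$,
where $\zeta'=1/\zeta$ and $\Phi'_{\zeta'}=\zeta^{-N}\Phi_\zeta$.

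\begin{definition}\label{adapted}
Local holomorphic coordinates $(\zeta,z_1,\dots,z_N)$ on $\Tw$ are
{\bf adapted} if
\[
d\zeta\wedge dz_1\wedge\dots\wedge dz_N=d\zeta\wedge\Phi_\zeta.
\]
We also allow $\zeta',\Phi'_{\zeta'}$ in place of $\zeta,\Phi_\zeta$.
\end{definition}

Such coordinates exist near each point: take any coordinates which
include $\zeta$, and replace $z_1$ by a suitable primitive. Two adapted
systems $(\zeta,z)$ and $(\tilde\zeta,\tilde z)$ satisfy
\begin{equation}\label{jacobian}
\det\left(\frac{\partial\tilde z}{\partial z}\right)^2
=\left(\frac{d\tilde\zeta}{d\zeta}\right)^N.
\end{equation}
Indeed, both sides equal $1$ when $\tilde\zeta=\zeta$, and $\zeta^{-2N}$
when $\tilde\zeta=1/\zeta$.

\subsection{The volume as a period}

Let $\Aff\to\Tw$ be the bundle of complex tangent lines transverse to
the fibres of $\pi$. It is a holomorphic bundle of affine spaces of
dimension $N$. In adapted coordinates, such a line is given by equations
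$dz_i=t_i\,d\zeta$, and the $t_i$ are affine coordinates on the fibres.

Let $S$ be a compact complex manifold of dimension $N$, and let
$\nu\colon S\to\Tw$ be holomorphic. The pullback $\Aff_S=\nu^*\Aff$ is a
complex manifold of dimension $2N$. Omitting $\nu^*$ from the notation,
consider on it the local form
\begin{equation}\label{xi}
\Xi=\bigwedge_{i=1}^N(dz_i-t_i\,d\zeta)\wedge dt_1\wedge\dots\wedge dt_N.
\end{equation}

\begin{theorem}\label{period}
Formula \eqref{xi} defines a global holomorphic $2N$-form on $\Aff_S$.
For every smooth section $\sigma\colon S\to\Aff_S$,
\[
\int_S\sigma^*\Xi=\deg(p\circ\nu)\cdot\Vol(M).
\]
\end{theorem}

\begin{proof}
Under a change of adapted coordinates, the first factor in \eqref{xi} is
multiplied by $\det(\partial\tilde z/\partial z)$. This factor is a
multiple of a top degree holomorphic form on $S$. Hence the second factor
matters only modulo differentials of holomorphic functions on $S$. Since
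\[
\tilde t=\frac{d\zeta}{d\tilde\zeta}
\left(\frac{\partial\tilde z}{\partial\zeta}
+\frac{\partial\tilde z}{\partial z}\,t\right),
\]
the second factor is multiplied by
$(d\zeta/d\tilde\zeta)^N\det(\partial\tilde z/\partial z)$. By
\eqref{jacobian}, the form $\Xi$ is unchanged.

A holomorphic form of top degree is closed, and any two sections of an
affine bundle are homotopic. So it suffices to compute the integral for
one section. We take the section $\tau$ given by the tangent lines to the
twistor lines.

Regard $z_i$ as a function on $M\times\C P^1$. The section $\tau$ is given
by $t_i=\partial z_i/\partial\zeta$, the point of $M$ being fixed. Thus
$dz_i-t_i\,d\zeta$ is the differential of $z_i$ along $M$, and the first
factor in \eqref{xi} is $\Phi_\zeta$. This is a form of type $(N,0)$, so
$\tau^*\Xi=\nu^*\eta$, where
\[
\eta=\Phi_\zeta\wedge\bar\partial t_1\wedge\dots\wedge\bar\partial t_N.
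\]
Let $Y$ be a local section of $T^{0,1}_IM$. Differentiating the identities
$(Y+\zeta JY)z_i=0$ and $\partial z_i/\partial\bar\zeta=0$ in $\zeta$, we
obtain
\begin{equation}\label{ks}
\bar\partial t_i(Y+\zeta JY)=-(JY)z_i,\qquad
\bar\partial t_i(\partial/\partial\bar\zeta)=0.
\end{equation}
In particular, $\eta$ annihilates the vectors tangent to the twistor
lines. It is therefore a multiple of $p^*(\Phi\wedge\bar\Phi)$.

Choose a basis $Y_1,\dots,Y_N$ of $T^{0,1}_IM$ at a point, and put
\[
c=\Phi(JY_1,\dots,JY_N)=\Phi_\zeta(JY_1,\dots,JY_N)
=\bar\Phi(Y_1,\dots,Y_N).
\]
Evaluate both forms on the basis
$JY_1,\dots,JY_N,\,Y_1+\zeta JY_1,\dots,Y_N+\zeta JY_N$. The value of
$\Phi\wedge\bar\Phi$ is $c^2$. By \eqref{ks}, the value of $\eta$ is
\[
c\cdot\det\bigl(-(JY_j)z_i\bigr)=(-1)^Nc^2=c^2.
\]
Hence $\tau^*\Xi=(p\circ\nu)^*(\Phi\wedge\bar\Phi)$.
\end{proof}

\begin{corollary}\label{nosub}
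If $\deg(p\circ\nu)\ne0$, then $\Aff_S$ has no holomorphic affine
subbundle of rank less than $N$.
\end{corollary}

\begin{proof}
Such a subbundle has a smooth section. It is also a complex manifold of
dimension less than $2N$, so $\Xi$ restricts to zero on it.
\end{proof}

\section{Divisors in twistor fibres}

\subsection{Extension over the twistor sphere}

In this subsection, $M$ is any compact hypercomplex manifold.

Take a quaternionic Hermitian metric and a local orthonormal frame $e_i$.
The Obata connection is torsion-free and preserves $L$. Hence, for any
1-form $\alpha$,
\begin{equation}\label{trace}
\langle d(\alpha\circ L),\omega_L\rangle
=-\sum_i(\nabla_{e_i}\alpha)(e_i).
\end{equation}
The right side does not depend on $L$. By Gauduchon's theorem \cite{Ga},
we can rescale the metric conformally so that $\omega_I^{N-1}$ is
$dd^c$-closed on $(M,I)$. This means that \eqref{trace} has zero integral
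whenever $\alpha$ is exact. Therefore $\omega_L^{N-1}$ is $dd^c$-closed on
$(M,L)$ for every $L$. We fix this metric.

Let $\cC$ be the relative cycle space of pairs $(D,L)$, where $D$ is a
non-zero effective divisor of $(M,L)$. We use the following standard facts
(\cite{BM}). The space $\cC$ is a reduced complex space, and the projection
$\cC\to\C P^1$ is holomorphic. Locally on $\Tw$, the divisors have
equations which depend holomorphically on the point of $\cC$. The volume
\[
v(D,L)=\frac1{(N-1)!}\int_D\omega_L^{N-1}
\]
is continuous, and by Bishop's theorem its sublevel sets are compact. In
particular, $\cC$ has countably many irreducible components.

\begin{proposition}\label{compact}
The function $v$ is constant on each irreducible component of $\cC$. Hence
these components are compact.
\end{proposition}

\begin{proof}
We show that $v$ is harmonic along any holomorphic disc
$u\mapsto(D_u,L_u)$. This suffices, because on a resolution of an
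irreducible component $v$ is then pluriharmonic and attains its minimum.

The claim is local in $u$, so we may write $L_u=L_{\zeta(u)}$ for $u$ in a
small disc $\Delta$. The $D_u$ are the slices of a divisor in
$\Tw\times_{\C P^1}\Delta\cong M\times\Delta$. Identify its line bundle
smoothly with the pullback of a Hermitian line bundle on $M$, and fix a
unitary connection $\nabla^0$ on the latter. Solving a
$\bar\partial$-equation in $u$ with parameters in $M$, we can choose the
identification so that the holomorphic structure along
$\partial/\partial\bar u$ is the ordinary derivative.

Along $Y+\zeta(u)JY$, the holomorphic structure is the operator
$\nabla^0_{Y+\zeta(u)JY}+\beta_u(Y)$, for a unique form
$\beta_u\in\Lambda^{0,1}_IM$. By integrability, this operator commutes with
$\partial/\partial\bar u$. So $\beta_u$ is holomorphic in $u$.

The connection $\nabla^0+\beta_u$ induces the holomorphic structure of
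$\mathcal O(D_u)$. Let $F_u$ be its curvature multiplied by
$\sqrt{-1}/2\pi$. This form is holomorphic in $u$ and has no $(0,2)$-part
with respect to $L_u$. Put $\alpha_u=\Re\beta_u$. The Chern form of
$\mathcal O(D_u)$ is
\[
\Re F_u-\frac1{2\pi}\,d(\alpha_u\circ L_u).
\]
Extend the scalar product complex bilinearly, and put
$m_u(L)=\int_M\langle F_u,\omega_L\rangle$. The Poincar\'e--Lelong formula
and the Gauduchon condition give
\[
v(D_u,L_u)=\Re m_u(L_u)
-\frac1{2\pi}\int_M\langle d(\alpha_u\circ L_u),\omega_{L_u}\rangle.
\]
By \eqref{trace}, the last term is a fixed linear functional of $\alpha_u$.
Hence it is harmonic in $u$.

For the first term, complete $L_u$ to a quaternionic triple $L_u,L',L''$.
The form $\omega_{L'}+\sqrt{-1}\,\omega_{L''}$ has type $(2,0)$, so it pairs
only with $(0,2)$-forms. Thus $m_u(L')+\sqrt{-1}\,m_u(L'')=0$. Since $m_u$ is
linear in $L$, we get
\begin{align*}
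m_u(L_u)^2&=m_u(L_u)^2+m_u(L')^2+m_u(L'')^2\\
&=m_u(I)^2+m_u(J)^2+m_u(K)^2.
\end{align*}
The continuous function $m_u(L_u)$ has a holomorphic square, so it is
holomorphic.
\end{proof}

\begin{proposition}\label{extension}
For generic $L$, every prime divisor $D\subset(M,L)$ is contained in a
horizontal divisor of $\Tw$.
\end{proposition}

\begin{proof}
Discard the countably many $L$ over which a whole irreducible component of
$\cC$ lies. By Proposition~\ref{compact}, the point $(D,L)$ then belongs to a
compact irreducible subvariety $\cC_1\subset\cC$ which maps onto $\C P^1$.
Choose $\cC_1$ of the least possible dimension $k$.

Suppose that $k\geq2$. The irreducible components of the fibre of $\cC_1$
over $L$ have dimension $k-1>0$. In each of them pick a divisor different
from $D$. These divisors have the same volume as $D$, so none of them
contains $D$. Choose a point $x\in D$ which lies on none of them, and put
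\[
\cC_x=\{(D',L')\in\cC_1\;:\;x\in D'\}.
\]
The twistor line through $x$ is holomorphic, so $\cC_x$ is locally the zero
set of one holomorphic function. It contains $(D,L)$, and it contains no
component of the fibre over $L$. Hence a component of $\cC_x$ through $(D,L)$
has dimension $k-1$ and maps onto $\C P^1$. This contradicts the choice
of $k$.

Thus $\cC_1$ is a compact curve. By Remmert's theorem, its members sweep out
a divisor in $\Tw$. All components of this divisor are horizontal, and one of
them contains $D$.
\end{proof}

\subsection{Tangency and the residue formula}\label{tangency}

A horizontal divisor $\cD$ has positive degree. Otherwise every twistor line
meeting $\cD$ would lie in $\cD$, by positivity of intersections. Then
$p(\cD)$ would be a divisor for every induced complex structure. This is
impossible, since a quaternionic subspace cannot have real codimension two.

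\begin{proof}[Proof of Theorem~\ref{main} (iii)]
The tangent spaces at the smooth points of $\cD$ form a subset of the bundle
of complex hyperplanes in $T\Tw$. Its closure is a compact irreducible
variety of dimension $N$, the Nash blow-up of $\cD$. Let $S$ be a resolution
of this variety, and $\nu\colon S\to\Tw$ the natural map. Then
$\deg(p\circ\nu)=\deg\cD>0$.

By construction, $\nu^*T\Tw$ has a holomorphic subbundle $E$ of corank one.
Suppose that $\cD$ is not tangent to a fibre. Then $E$ maps onto
$\nu^*\pi^*T\C P^1$ at every point. The transverse lines contained in $E$
form an affine subbundle of $\Aff_S$ of rank $N-1$. This contradicts
Corollary~\ref{nosub}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (iv)]
We apply Theorem~\ref{period} with $S=\cD$. Away from the critical points of
$\pi|_\cD$, the transverse lines tangent to $\cD$ form an affine subbundle
$\Aff'\subset\Aff_S$ of rank $N-1$. The form $\Xi$ restricts to zero on it.

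Near a critical point $q$, write $\cD=\{\zeta=\phi(z)\}$, and put
\[
w_i=\frac{\partial\phi}{\partial z_i},\qquad
h=\det\left(\frac{\partial^2\phi}{\partial z_i\,\partial z_j}\right).
\]
The $w_i$ are coordinates on $\cD$ centred at $q$. Write
$dw=dw_1\wedge\dots\wedge dw_N$, and similarly for $dt$. Then
\[
\Xi=\Bigl(1-\sum_it_iw_i\Bigr)\,h^{-1}\,dw\wedge dt,
\qquad \Aff'=\Bigl\{\sum_it_iw_i=1\Bigr\}.
\]
Put $r=|w|^2$. Using a partition of unity, choose a smooth section of $\Aff'$
which equals $t_i=\bar w_i/r$ on a punctured ball $0<r<2\varepsilon$ around
each critical point. Let $\chi(r)$ be a smooth function which vanishes near
$0$ and equals $1$ for $r\geq\varepsilon$. On each ball, replace the section
by $t_i=\chi(r)\bar w_i/r$. The result is a smooth section $\sigma$ of
$\Aff_S$, and $\sigma^*\Xi$ is supported in the balls.

On each ball,
\[
\det\left(\frac{\partial t_i}{\partial\bar w_j}\right)
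=\frac{\chi^{N-1}\chi'}{r^{N-1}}.
\]
Since $N$ is even, $dw\wedge d\bar w$ is $2^N$ times the Lebesgue measure.
The holomorphic function $h^{-1}$ has mean value $h(q)^{-1}$ on each sphere
centred at $q$. So the ball contributes
\[
\frac{(2\pi)^N}{(N-1)!\,h(q)}
\int_0^\varepsilon(1-\chi)\chi^{N-1}\chi'\,dr
=\frac{(2\pi)^N}{(N+1)!\,h(q)}.
\]
Summing over $q$ gives \eqref{residue}.
\end{proof}

\section{Fibrations and homogeneous spaces}

In this section we apply Theorem~\ref{period} to a single fibre $S=(M,L)$,
which we place at $\zeta=0$. Then $\deg(p\circ\nu)=1$. We view $\Aff_S$ as
the set of vectors in $T\Tw|_S$ which project to $\partial/\partial\zeta$.
It is an affine bundle modelled on $TS$, and
$\Xi=\Phi\wedge dt_1\wedge\dots\wedge dt_N$.

\subsection{Holomorphic submersions}\label{fibrations}

A {\bf free rational curve} in a complex manifold $B$ is a non-constant
holomorphic map $\gamma\colon\C P^1\to B$ such that $\gamma^*TB$ is globally
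generated. Its deformations cover an open subset of $B$, and
$\deg\gamma^*K_B\leq-2$.

\begin{proposition}\label{nofree}
Let $M$ be a compact $SL(n,\HH)$-manifold, and let $L$ be generic. If
$f\colon(M,L)\to B$ is a surjective holomorphic submersion, then $B$ has no
free rational curves.
\end{proposition}

\begin{proof}
The Stein factorization replaces $B$ by a finite unramified covering, to
which free curves lift. So we may assume that the fibres $F$ of $f$ are
connected. Put $S=(M,L)$ and $a=\dim B$.

We first show that the fibres move in the twistor direction. The relative
Douady space of $\pi$ has countably many irreducible components (\cite{Fu}).
Discard those $L$ over which a whole component lies. The fibres of $f$ then
form a proper subvariety, of dimension $a$, in some component. That component
has dimension at least $a+1$, so $h^0(F,N_{F/\Tw})\geq a+1$ for every $F$. In
the exact sequence
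\[
0\longrightarrow N_{F/S}\longrightarrow N_{F/\Tw}
\longrightarrow\mathcal O_F\longrightarrow0,
\]
the first term is trivial of rank $a$. Hence $N_{F/\Tw}$ is trivial.

Let $T_f=\ker df$. By Grauert's theorem, $(T\Tw|_S)/T_f$ is the pullback of a
vector bundle on $B$. Therefore $\Aff_S/T_f=f^*\Aff_B$, where $\Aff_B\to B$ is
a holomorphic affine bundle modelled on $TB$. We obtain a holomorphic
submersion $\Aff_S\to\Aff_B$. Each of its fibres is an affine bundle over
some $F$, modelled on $TF$.

Let $\mu$ be a local holomorphic volume form on $\Aff_B$. The quotient
$\Xi/\mu$ is a holomorphic form of top degree on the fibres of
$\Aff_S\to\Aff_B$. Integrate it over the image of a smooth section over $F$.
These cycles can be chosen to vary continuously, so the period is a
holomorphic function. Multiplying it by $\mu$, we get a global holomorphic
form $\Xi_B$ of top degree on $\Aff_B$.

Take a smooth section $b$ of $\Aff_B$, and a smooth section $\sigma$ of
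$\Aff_S$ lying over $b\circ f$. By Theorem~\ref{period} and Fubini's theorem,
\[
\Vol(M)=\int_S\sigma^*\Xi=\int_Bb^*\Xi_B.
\]
Hence $\Xi_B\ne0$.

Now suppose that $\gamma$ is a free rational curve in $B$. Since
$H^1(\gamma^*TB)=0$, the affine bundle $\gamma^*\Aff_B$ is isomorphic to
$\gamma^*TB$. It is therefore covered by holomorphic sections. The canonical
bundle of $\Aff_B$ is the pullback of $K_B^{\otimes2}$, which has negative
degree on these sections. So $\Xi_B$ vanishes at all points above $\gamma$.
Deforming $\gamma$, we see that $\Xi_B$ vanishes on an open set, and hence
everywhere. This is a contradiction.
\end{proof}

When $B$ is projective, the twistor lines supply rational curves on it. To
show this, we use two known results.

The first is due to Fischer and Forster \cite{FF}. On a compact complex
manifold, all but finitely many prime divisors lie in the polar set of some
meromorphic function.

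The second is a special case of a theorem of Bogomolov and McQuillan
(\cite{BMc}; see also \cite[Theorem 1]{KST}). Let $\cX\to\C P^1$ be a morphism
from a projective manifold, with connected fibres. If it has a section with
ample normal bundle, then its general fibre is rationally connected.

\begin{proof}[Proof of Theorem~\ref{main} (i)]
Choose a smooth modification $\Tw'\to\Tw$ on which the algebraic reduction is
a holomorphic map $\rho\colon\Tw'\to\cX$, with connected fibres, onto a
projective manifold. We may assume that $\pi$ is induced by a morphism
$\cX\to\C P^1$. For all but finitely many $L$, the fibres $\Tw'_L$ and
$\cX_L$ are smooth and connected, and $\Tw'_L$ is a modification of $(M,L)$.

Take a general small deformation $\ell$ of a twistor line. It avoids the
centre of the modification, which has codimension at least two. It also
passes through a point where $\rho$ is a submersion. Its image is a section
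of $\cX\to\C P^1$ whose normal bundle receives a generically surjective map
from $\mathcal O(1)^N$. This normal bundle is therefore ample. Thus $\cX_L$ is
rationally connected (possibly a point) for generic $L$.

Suppose now that $L$ is generic and that $f\colon(M,L)\to B$ is a submersion
onto a projective manifold of positive dimension. As before, we may assume
that its fibres are connected. Let $f'\colon\Tw'_L\to B$ be the induced map.
Let $A\subset B$ be a general hyperplane section, or a general point if $B$
is a curve. Then $f^{-1}(A)$ is a prime divisor, and $f'^{-1}(A)$ is its
strict transform.

By Proposition~\ref{extension}, $f^{-1}(A)$ lies in a horizontal divisor
$\cD$. A horizontal divisor contains only finitely many prime divisors of
$(M,L)$. So by the Fischer--Forster theorem we can choose $A$ such that the
strict transform $\cD'\subset\Tw'$ contains $f'^{-1}(A)$ and does not map onto
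$\cX$. The subvariety $\rho(\cD')$ is proper and irreducible, and it maps onto
$\C P^1$. Hence it does not contain $\cX_L$.

It follows that the image in $B$ of a general fibre of $\Tw'_L\to\cX_L$ is
disjoint from $A$. Since $A$ is ample, this image is a point. So $f'$ factors
through a dominant rational map from $\cX_L$ to $B$. Then $B$ is rationally
connected and has a free rational curve. This contradicts
Proposition~\ref{nofree}.
\end{proof}

\subsection{Invariant $SL(n,\HH)$-structures}\label{homsection}

The first step below adapts the classical proof that a simply transitive
group of affine transformations is solvable (see \cite{He}).

\begin{proof}[Proof of Theorem~\ref{homogeneous}]
Put $M=\Gamma\backslash G/H$. Let $\g$ and $\kk$ be the complexified Lie
algebras of $G$ and $H$, and let $\s$ be the quotient of $\g$ by its radical.
We must show that $\kk$ maps onto $\s$.

Let $\q_L\subset\g$ be the preimage of $T^{0,1}_L\subset\g/\kk$. It is an
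$H$-invariant subalgebra which contains $\kk$. Fix any $L$, place it at
$\zeta=0$, and write $\q=\q_L$. For $x\in\g/\q$, define
\[
A_x\colon\q\to\g/\q,\qquad A_x(Y)=JY+[Y,x].
\]
Here $J$ acts on $\g/\kk$. We claim that
\begin{equation}\label{invertible}
\text{if $x$ is fixed by $H$, then $A_x$ is surjective with kernel $\kk$.}
\end{equation}

Indeed, such an $x$ defines a $(1,0)$-vector field $X$ on $S=(M,L)$, and $A_x$
descends to $\q/\kk$. The tensor $\bar\partial X$ is invariant, and is given by
$Y\mapsto[Y,x]$. Let $\tau$ be the section from the proof of
Theorem~\ref{period}. By \eqref{ks}, the $\bar\partial$-derivative of the
section $\tau-X$ is the invariant tensor $-A_x$. Hence
\[
(\tau-X)^*\Xi=\det(A_xA_0^{-1})\,\Phi\wedge\bar\Phi.
\]
The determinant is constant, so Theorem~\ref{period} shows that it equals $1$.
This proves \eqref{invertible}.

We shall use twice the fact that a non-empty $H$-invariant affine subspace of
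$\g/\q$ contains a point fixed by $H$. This follows by averaging.

{\bf Step 1:} for every $L$, some Levi subalgebra of $\q$ lies in $\kk$.

Since $H$ is compact, it preserves a Levi subalgebra $\mathfrak l\subset\q$
(\cite{Mo}). The map $A_0$ is the derivative at $\zeta=0$ of the family of
subalgebras $\q_{L_\zeta}$. It is therefore a 1-cocycle of $\q$ with values in
$\g/\q$. By Whitehead's lemma, the affine subspace
$\{x:A_x|_{\mathfrak l}=0\}$ is non-empty. It is $H$-invariant, so it contains
a fixed point. Now \eqref{invertible} gives $\mathfrak l\subset\kk$.

{\bf Step 2:} for some $L$, the algebra $\q_L$ maps onto $\s$.

Suppose not. A complex semisimple Lie algebra has finitely many conjugacy
classes of maximal proper subalgebras (\cite{Dy}). So there is a proper
subalgebra $\mathfrak m\subset\s$ such that, for infinitely many $\zeta$, the
image of $\q_{L_\zeta}$ lies in $g\mathfrak m$ for some inner automorphism $g$.
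This condition on $(\zeta,g)$ is algebraic. Hence, near some value of $\zeta$,
we can choose $g=g(\zeta)$ holomorphically. Move this value to $\zeta=0$.

Let $\mathfrak p\subset\g$ be the preimage of $g(0)\mathfrak m$. It is a proper
subalgebra containing $\q$. Since $H$ is connected, $\mathfrak p$ is
$H$-invariant. Choose $x\in\g$ whose image in $\s$ is $g'(0)g(0)^{-1}$. For
$Y\in\q$, the image in $\s$ of $Y+\zeta JY$ lies in $g(\zeta)\mathfrak m$, for
any lift of $JY$ to $\g$. Differentiating at $\zeta=0$ gives
$JY+[Y,x]\in\mathfrak p$.

Thus the $H$-invariant affine subspace $\{x:A_x(\q)\subset\mathfrak p/\q\}$ is
non-empty. At a fixed point of it, $A_x$ is not surjective. This contradicts
\eqref{invertible}.

Finally, take $L$ as in Step 2. Every Levi subalgebra of $\q_L$ maps onto $\s$.
By Step 1, so does $\kk$.
\end{proof}

\begin{remark}
By Theorem~\ref{main}, the HKT hypothesis in the divisor theorem of \cite{SV}
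can be dropped for compact manifolds if and only if no horizontal divisor is
ever tangent to a fibre. Formula \eqref{residue} does not decide this. Its
terms are complex numbers, and we know of no constraint on the sign of their
real parts.
\end{remark}

\begin{question}
Can the twistor space of a compact $SL(n,\HH)$-manifold contain a smooth
horizontal divisor whose singular fibres have only nodes?
\end{question}

\begin{question}
Does Theorem~\ref{main} (i) hold for maps with singular fibres? The form
$\Xi_B$ is then defined only over the complement of the discriminant, and one
would have to control its poles.
\end{question}

\end{document}
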